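\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hol}{H\ddot ol}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\pos}{pos}
\renewcommand{\labelenumi}{\roman{enumi})}

\title{When Does the Parametric Rate Come from a Kernel?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If a Banach space of functions lies in a reproducing kernel Hilbert space (RKHS) with bounded kernel, then empirical means converge uniformly over its unit ball at the rate $n^{-1/2}$. We study the converse. In general, such an RKHS exists if and only if this rate holds for all \emph{pairwise} independent samples. For H\"older spaces of exponent $\alpha<1$ over an arbitrary metric space, the rate for independent samples is enough, and it is equivalent to an explicit geometric condition. For Lipschitz functions the converse fails, even in Euclidean space. We construct a compact $X\subset\R^4$ on which empirical measures converge in Wasserstein distance at the rate $n^{-1/2}$, uniformly over all distributions, although no RKHS contains the Lipschitz functions on $X$.
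\end{abstract}

\textbf{Mathematical Subject Classification (2020).} Primary 46E22; Secondary 46B09, 46E15, 49Q22, 60B10.

\textbf{Key Words.} Reproducing kernel Hilbert spaces, H\"older and Lipschitz spaces, Wasserstein distance, Maximum mean discrepancy, Majorizing measures.

\section{Introduction}

The unit ball of an RKHS with bounded kernel defines a distance between probability measures, the maximum mean discrepancy (MMD). In this distance the empirical measure of $n$ observations has error $O(n^{-1/2})$, whatever the distribution \cite{Gr12}. Every Banach space of functions $E$ contained in the RKHS inherits this \emph{parametric rate}.

Steinwart \cite{St24} showed that no RKHS contains all continuous functions on an uncountable compact metric space. Sch\"olpple and Steinwart \cite{SS23} then asked which pairs $E\subset F$ admit an intermediate RKHS. They proved that this happens exactly if the inclusion factors through a Hilbert space, so that it must have type 2 and cotype 2. Up to limiting cases, this test decides the matter for the classical smoothness spaces on Euclidean domains. For H\"older spaces over general metric spaces they obtained a necessary bound on packing numbers, and left open the problem of finding any sufficient condition. One of their motivations was to learn when the Wasserstein distance $W_1$, or the closely related Dudley metric, is dominated by an MMD. Vayer and Gribonval \cite{VG23} exclude such a domination in dimension greater than two by comparing rates of empirical convergence. This leads to the following problem.

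\begin{question}
Let $E$ be a Banach space of bounded functions with the parametric rate. Is $E$ contained in an RKHS with bounded kernel? In particular, is this true for H\"older and Lipschitz spaces, and over which metric spaces does such an RKHS exist?
\end{question}

Some assumption is needed. The functions of bounded variation on $[0,1]$ have the parametric rate but lie in no RKHS with bounded kernel, because triangular truncation is unbounded \cite{KP70}. We prove the following results.

\begin{itemize}
\item For arbitrary $E$, the RKHS exists if and only if the parametric rate holds for pairwise independent samples, see Theorem \ref{thm:pair}.
\item For $\alpha$-H\"older functions with $\alpha<1$ the answer is positive on \emph{every} metric space, and both properties are equivalent to a majorizing measure condition, see Theorem \ref{thm:hol}. We also characterize when an RKHS lies between two such H\"older spaces, and when a possibly unbounded kernel exists, see Theorem \ref{thm:two} and Corollary \ref{cor:dim}. For exponents below one this solves the problem left open in \cite{SS23}, including all limiting cases.
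\item For Lipschitz functions the answer is negative. Our main result, Theorem \ref{thm:main}, gives a compact $X\subset\R^4$ on which $W_1$ has the parametric rate and the type and cotype test is passed, but no RKHS contains $\Lip(X)$. In particular, no MMD dominates $W_1$ on $X$.
\end{itemize}

Let us mention some related work. Lu, Lin and Du \cite{LLD24} derive embeddings from metric entropy bounds, but into Banach spaces of $L_p$-type. Covering number bounds for empirical convergence over Lipschitz classes go back to Dudley \cite{Du69}, and the Donsker property of these classes on the line was characterized by Gin\'e and Zinn \cite{GZ86}. The sources of the individual ideas in our proofs are named where we discuss the results.

Section \ref{sec:prelim} fixes notation. Section \ref{sec:general} treats arbitrary spaces of functions, Section \ref{sec:metric} treats H\"older and Lipschitz spaces, and Section \ref{sec:proofs} contains the proofs.

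\section{Preliminaries}\label{sec:prelim}

As in \cite{SS23}, a \emph{proper BSF} on a set $X$ is a Banach space of functions $X\to\R$ with continuous point evaluations. Inclusions between such spaces are continuous by the closed graph theorem. The kernel of an RKHS $H$ is denoted by $k_H$. If $\Phi$ maps $X$ into a Hilbert space, the functions $\ip{w}{\Phi(\cdot)}$ form an RKHS with kernel $\ip{\Phi(x)}{\Phi(x')}$, see \cite[Thm.~4.21]{SC08}.

Measures are finitely supported and non-negative unless stated otherwise. We write $|\mu|$ for the total mass of $\mu$, and $\ip fv:=\int f\,dv$ for a signed measure $v$. Given random points $X_1,\dots,X_n$ with common distribution $P$, we put $P_n:=\frac1n\sum_i\delta_{X_i}$.

\begin{definition}
A proper BSF $E\subset\ell_\infty(X)$ has the \emph{parametric rate} if there is a $C$ such that, for all $n$, all probability measures $P$, and independent $X_1,\dots,X_n\sim P$,
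\begin{equation}\label{eq:rate}
\E\,\|P_n-P\|_{E'}=\E\sup_{\|f\|_E\le1}\ip f{P_n-P}\le Cn^{-1/2}.
\end{equation}
\end{definition}

Let $(X,d)$ be a metric space with closed balls $B(x,r)$. The packing number $N(X,r)$ is the largest size of a subset with mutual distances at least $r$. The packing dimension $\dim_PX$ is the infimum of all $s$ such that $X$ is a countable union of sets $X_i$ with $N(X_i,r)=O(r^{-s})$ as $r\to0$. For $\alpha\in(0,1]$, the space $\Hol^\alpha(X)$ of bounded $\alpha$-H\"older functions is normed by the maximum of the supremum norm and the H\"older constant. We write $\Lip(X):=\Hol^1(X)$. H\"older functions extend from subsets without increase of norm.

For a metric space $M$ with base point $o$, we put $r(M):=\sup_xd(x,o)$ and
\[
\|v\|_*:=\sup\{\ip fv: f\text{ is 1-Lipschitz},\ f(o)=0\}.
\]
A maximizer is called a \emph{norming function} of $v$. For finite $M$ we choose it among the finitely many extreme points, measurably in $v$. The signed measure $v^\circ:=v-v(M)\delta_o$ has mass zero and the same norm as $v$. For mass zero the base point is irrelevant, and $W_1(P,Q)=\|P-Q\|_*$. In $\R^d$ the base point is the origin. Finally, the \emph{white noise} with intensity $\mu$ and its expected transport cost are
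\[
G_\mu:=\sum_x\sqrt{\mu(\{x\})}\,g_x\delta_x\qquad\text{and}\qquad T(\mu):=\E\|G_\mu\|_*,
\]
where the $g_x$ are independent standard Gaussians. Intensities add when independent white noises are added. For symmetrization, equivalence of moments, and Dudley's entropy bound we refer to \cite{LT91}.

\section{A General Characterization}\label{sec:general}

The usual proof of \eqref{eq:rate} in an RKHS uses only covariances. Our first result shows that this feature characterizes the existence of the RKHS.

\begin{theorem}\label{thm:pair}
For a proper BSF $E\subset\ell_\infty(X)$ the following statements are equivalent:
\begin{enumerate}
\item $E$ is contained in an RKHS with bounded kernel.
\item There is a $C$ such that \eqref{eq:rate} holds for all $n$, all $P$, and all pairwise independent $X_1,\dots,X_n\sim P$.
\end{enumerate}
\end{theorem}

The proof turns the known dual formula for the Hilbert space factorization norm \cite{LSS08} into a sampling scheme. Our Question therefore asks whether full independence can be better than pairwise independence.

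\section{Applications to Spaces over Metric Spaces}\label{sec:metric}

\subsection{H\"older Functions}\label{sec:hol}

\begin{theorem}\label{thm:hol}
Let $X$ be a metric space, $\alpha\in(0,1)$, and $r_k:=16^{-k}$. Then the following statements are equivalent:
\begin{enumerate}
\item $\Hol^\alpha(X)$ is contained in an RKHS with bounded kernel.
\item $\Hol^\alpha(X)$ has the parametric rate.
\item There are measures $m_1,m_2,\dots$ on $X$ with
\begin{equation}\label{eq:maj}
\sum_{k\ge1}|m_k|<\infty\qquad\text{and}\qquad\sup_{x\in X}\sum_{k\ge1}\frac{r_k^{2\alpha}}{m_k(B(x,r_k))}<\infty.
\end{equation}
\end{enumerate}
The implications iii) $\Rightarrow$ i) $\Rightarrow$ ii) also hold for $\alpha=1$.
\end{theorem}

Condition \eqref{eq:maj} is modelled on the majorizing measures of Fernique and Talagrand, see \cite[Ch.~11]{LT91}, and the proof builds a kernel from it explicitly. Spreading the mass $r_k^\alpha N(X,r_k)^{1/2}$ evenly over a maximal $r_k$-packing shows that \eqref{eq:maj} follows from
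\begin{equation}\label{eq:ent}
\sum_{k\ge1}r_k^\alpha N(X,r_k)^{1/2}<\infty.
\end{equation}
If the surrounding space is itself a H\"older space, packing numbers alone give the answer.

\begin{theorem}\label{thm:two}
Let $X$ be a metric space and $0<\beta<\alpha<1$. There is an RKHS $H$ with $\Hol^\alpha(X)\subset H\subset\Hol^\beta(X)$ if and only if
\[
\sum_{k\ge0}2^{-2k(\alpha-\beta)}N(X,2^{-k})<\infty.
\]
\end{theorem}

For connected $X$, it was shown in \cite[Sect.~4.2]{SS23} that the terms of this series must be bounded. We next drop all requirements on the kernel.

\begin{corollary}\label{cor:dim}
For $\alpha<1$, some RKHS contains $\Hol^\alpha(X)$ if and only if $X$ is a countable union of sets satisfying iii) of Theorem \ref{thm:hol}. For $\alpha\le1$, such an RKHS exists if $\dim_PX<2\alpha$, and none exists if $\dim_PX>2\alpha$.
\end{corollary}

\subsection{Lipschitz Functions}\label{sec:lip}

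One might expect i) and ii) of Theorem \ref{thm:hol} to remain equivalent for $\alpha=1$, at least on Euclidean sets. Our main result shows that they do not.

\begin{theorem}\label{thm:main}
There are a compact set $X\subset\R^4$ and a constant $C$ such that:
\begin{enumerate}
\item For every Borel probability measure $P$ on $X$, every $n$, and independent $X_1,\dots,X_n\sim P$, we have $\E\,W_1(P_n,P)\le Cn^{-1/2}$.
\item The inclusion $\Lip(X)\hookrightarrow\ell_\infty(X)$ has type 2 and cotype 2.
\item No RKHS on $X$, with bounded kernel or not, contains $\Lip(X)$.
\end{enumerate}
\end{theorem}

In particular, no RKHS $H$ on $X$ satisfies $W_1(P,Q)\le\|P-Q\|_{H'}$ for all $P,Q$. Indeed, the Hahn--Banach theorem would then give $\Lip(X)\subset H+\R1$, which is an RKHS. The theorem rests on the following finite statement.

\begin{proposition}\label{prop:blocks}
There are $c,C>0$ such that for every $n\ge2$ there are measures $\mu_1,\dots,\mu_n$ on the unit ball of $\R^4$ whose sum $\mu$ is a probability measure and which satisfy
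\begin{equation}\label{eq:blocks}
T(\mu_i)\ge c\quad(i=1,\dots,n)\qquad\text{and}\qquad T(\mu)\le C\sqrt{\log n}.
\end{equation}
\end{proposition}

In a Hilbert norm the sum of these $n$ independent noises would have size at least of order $\sqrt n$. Bourgain \cite{Bo86} showed that transport norms can fail to have cotype. We need this failure to be witnessed by white noises, since these are what independent samples produce.

Our construction has three stages. We first obtain \eqref{eq:blocks} on an abstract finite metric space, then transfer it to $\R^4$, and finally pass from one distribution to all distributions. It borrows the averaging of derivatives from \cite{GK03}, the recursive replacement of edges from diamond and Laakso graphs, see \cite{LP01}, the stopping of a random slope from \cite{AKT84}, and the use of Hellinger affinities from \cite{Ka48}.

We do not treat subsets of $\R^2$ and $\R^3$, and for $\alpha=1$ we do not obtain a geometric form of the criterion in Theorem \ref{thm:pair}.

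\section{Proofs}\label{sec:proofs}

\subsection{Proofs for Section \ref{sec:general}}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
\emph{i) $\Rightarrow$ ii).} The vectors $\delta_{X_i}-P\in H'$ are centered and uncorrelated. Hence $\E\|P_n-P\|_{H'}^2\le\sup_xk_H(x,x)/n$.

\emph{ii) $\Rightarrow$ i).} For a finite matrix $A$, let $\gamma_2(A)$ be the minimum of $\max_{i,j}\|u_i\|\|w_j\|$ over all Hilbert space representations $A_{ij}=\ip{u_i}{w_j}$. By \cite{LSS08}, $\gamma_2(A)$ is the maximum of the trace norm of $(\sqrt{p_i}A_{ij}\sqrt{q_j})$ over probability vectors $p,q$. It suffices to bound $\gamma_2(A)$ uniformly for $A_{ij}=f_j(x_i)$, where the $x_i$ are distinct and $\|f_j\|_E\le1$. Indeed, Tychonoff's theorem applied to the Gram matrices then gives bounded families $(u_x)$ and $(w_f)$ with $f(x)=\ip{w_f}{u_x}$ for all $x$ and all $\|f\|_E\le1$.

By continuity we may take $p,q$ positive and rational. Put $P:=\sum_ip_i\delta_{x_i}$ and write the trace norm as $\sum_{i,j}U_{ij}\sqrt{p_iq_j}A_{ij}$ with a contraction $U$. For $J\sim q$, let $\zeta:=q_J^{-1/2}\sum_i\sqrt{p_i}\,U_{iJ}\delta_{x_i}$. The trace norm is at most $\E\|\zeta\|_{E'}$, and $\E\ip h\zeta^2\le\int h^2dP$ for every function $h$. Hence $\zeta':=\zeta-\zeta(X)P$ satisfies
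\[
\E\ip h{\zeta'}^2\le\Var_Ph\qquad\text{and}\qquad\E\|\zeta-\zeta'\|_{E'}\le\|E\hookrightarrow\ell_\infty(X)\|.
\]
It remains to show $\E\|\zeta'\|_{E'}\le2C$.

Let $\Lambda$ be the lattice of integer-valued signed measures of mass zero on $\{x_i\}$. Let $Z_n$ be a point of $\Lambda$ nearest to $\sqrt n\,\zeta'/2$, multiplied by an independent random sign. The quadratic forms $Q_n(h):=\Var_Ph-\E\ip h{Z_n}^2/n$ converge to a form that is positive definite modulo constants. The forms $\ip\cdot z^2$, $z\in\Lambda$, generate a dense subcone of the positive semidefinite forms on this quotient, so finitely many of them generate a neighborhood of the limit. For large $n$ we thus have $Q_n=\sum_lc_{nl}\ip\cdot{z_l}^2$, with finitely many fixed $z_l\in\Lambda$ and bounded $c_{nl}\ge0$.

Choose independent symmetric integer-valued $\xi_l$ with variance $nc_{nl}$ and $|\xi_l|=O(\sqrt n)$. If $n$ is large and all $np_i$ are integers, then $\nu:=nP+Z_n+\sum_l\xi_lz_l$ is a sum of $n$ unit point masses. Its counts $\nu_i$ have the first two moments of the multinomial distribution. Listing the $n$ points in uniformly random order gives an exchangeable sample with
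\[
\mathbb P(X_1=x_i,X_2=x_{i'})=\frac{\E\,\nu_i(\nu_{i'}-1_{\{i=i'\}})}{n(n-1)}=p_ip_{i'}.
\]
The sample is therefore pairwise independent. Jensen's inequality and ii) give $\E\|Z_n\|_{E'}\le\E\|\nu-nP\|_{E'}\le C\sqrt n$, and we let $n\to\infty$.
\end{proof}

\subsection{Proofs for Section \ref{sec:hol}}

We need two elementary facts. First, let $\alpha<1$ and let $s_k\le1$ decrease geometrically. If $\|f_k\|_\infty\le2s_k^\alpha$ and $f_k$ is $2s_k^{\alpha-1}$-Lipschitz, then splitting the sum at $s_k\approx d(x,y)$ gives the standard bound
\begin{equation}\label{eq:scales}
\Big\|\sum_kf_k\Big\|_{\Hol^\alpha}\le C_\alpha,
\end{equation}
compare \cite[Lem.~2.2]{CL26}. The second fact is a greedy selection.

\begin{lemma}\label{lem:greedy}
Let $m$ be a measure, $s>0$, and let $h:=m(B(\cdot,s))$ be positive on $X_0\subset X$. There are a finite $Z\subset X_0$ with mutual distances greater than $4s$ and a map $z:X_0\to Z$ with $d(x,z(x))\le4s$ and $h(z(x))\ge h(x)$.
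\end{lemma}

\begin{proof}
The function $h$ takes finitely many values. Select a maximizer among the remaining points, assign to it all remaining points within distance $4s$, remove them, and repeat. The process stops, because the $s$-balls around the selected points are disjoint and meet $\supp m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hol}]
\emph{i) $\Rightarrow$ ii)} follows from Theorem \ref{thm:pair}.

\emph{iii) $\Rightarrow$ i).} Apply Lemma \ref{lem:greedy} to $m_k$, $s=2r_k$ and $X_0=X$ to obtain $h_k,Z_k,z_k$. Then $\sum_{z\in Z_k}h_k(z)\le|m_k|$. Given $x$ and $K$, put $x_K:=z_K(x)$ and $x_k:=z_k(x_{k+1})$ for $k<K$. Since $9r_{k+1}\le r_k$, downward induction gives
\[
d(x,x_k)\le9r_k\qquad\text{and}\qquad h_k(x_k)\ge m_k(B(x,r_k)).
\]
The $Z_k$ are finite, so a diagonal argument yields an infinite sequence $(x_k)$ with these properties and $x_k=z_k(x_{k+1})$. With orthonormal vectors $e_{k,z}$ we define
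\[
\Phi(x):=\sum_k\frac{r_k^\alpha}{\sqrt{h_k(x_k)}}\,e_{k,x_k},\qquad
w_f:=\sum_k\sum_{z\in Z_k}\frac{\sqrt{h_k(z)}}{r_k^\alpha}\big(f(z)-f(z_{k-1}(z))\big)e_{k,z},
\]
where $f(z_0(z)):=0$. By \eqref{eq:maj}, $\Phi$ is bounded and $\|w_f\|^2\le128^2\|f\|_{\Hol^\alpha}^2\sum_k|m_k|<\infty$. Telescoping gives $f=\ip{w_f}{\Phi(\cdot)}$.

\emph{ii) $\Rightarrow$ iii).} Fix a probability measure $P$; no constant below depends on it. Since $\sqrt n(P_n-P)$ converges in distribution to $G_P-G_P(X)P$, we have $\E\|G_P\|_{\Hol^\alpha(X)'}\le C+1$. Apply Lemma \ref{lem:greedy} to $P$, $s_k:=r_k/8$ and $X_0=\supp P$ to obtain $h_k,Z_k,z_k$. For fixed $k$, the functions $\psi_{k,z}:=s_k^{\alpha-1}(2s_k-d(\cdot,z))_+$, $z\in Z_k$, have disjoint supports. We multiply each by the sign of $\ip{\psi_{k,z}}{G_P}$ and sum over $z$ and $k$. Since this Gaussian has variance at least $s_k^{2\alpha}h_k(z)$, \eqref{eq:scales} yields
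\begin{equation}\label{eq:bk}
\sum_kb_k\le C_1,\qquad\text{where }b_k:=s_k^\alpha\sum_{z\in Z_k}\sqrt{h_k(z)}.
\end{equation}

Next we bound $I_k:=s_k^\alpha\int h_k^{-1/2}dP$. For $k\ge2$ let $D:=\{x\in\supp P:h_{k-1}(x)\le32^2h_k(x)\}$. If $x\in D$ and $z=z_k(x)$, then $P(B(z,4s_k))\le h_{k-1}(x)\le32^2h_k(z)$. Therefore
\[
\int_Dh_{k-1}^{-1/2}dP\le\sum_{z\in z_k(D)}P(B(z,4s_k))^{1/2}\le32\sum_{z\in Z_k}\sqrt{h_k(z)}.
\]
Outside $D$ we have $h_{k-1}^{-1/2}\le h_k^{-1/2}/32$, and so $I_{k-1}\le512b_k+I_k/2$. As $P$ has finite support, $\sum_kI_k$ is finite. Hence $\sum_kI_k\le1024C_1$.

Applying \eqref{eq:bk} to uniform distributions on packings shows that $X$ is totally bounded. Fix finite $r_k/2$-nets $N_k$ with uniform distributions $U_k$. Let $\mathcal K$ be the set of sequences of measures $m_k\ge2^{-k}U_k$ on $N_k$ with $\sum_k|m_k|\le C_1+1$. It is convex, and compact in the product topology. Moving the atoms of $s_k^\alpha\sum_{z\in Z_k}\sqrt{h_k(z)}\delta_z$ to nearest points of $N_k$ and adding $2^{-k}U_k$ gives an element of $\mathcal K$ with $m_k(B(x,r_k))\ge s_k^\alpha\sqrt{h_k(x)}$ on $\supp P$. Thus
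\[
\int\sum_k\frac{r_k^{2\alpha}}{m_k(B(x,r_k))}\,dP(x)\le64\sum_kI_k\le C_2.
\]
The partial sums of the integrand are convex and continuous on $\mathcal K$. By the minimax theorem, for each partial sum and each finite set of points, some element of $\mathcal K$ keeps that sum at most $C_2$ at all these points. Compactness gives \eqref{eq:maj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
We may replace $d$ by $\min\{d,1\}$. Let $Z_0\subset Z_1\subset\cdots$, where $Z_k$ is maximal among the sets with mutual distances greater than $2^{-k}$. Then $Z_0=\{z_0\}$ and $N(X,2^{2-k})\le|Z_k|\le N(X,2^{-k})$. With $\theta:=2(\alpha-\beta)$, the stated condition is thus equivalent to $\sum_k2^{-k\theta}|Z_k|<\infty$, and hence to $\sum_k2^{-k\theta}|Z_k\setminus Z_{k-1}|<\infty$.

Suppose that $H$ exists. For $z\in Z_k\setminus Z_{k-1}$ put $\psi_z:=2^{k(1-\alpha)}(2^{-k-1}-d(\cdot,z))_+$. This function vanishes at a point of $Z_{k-1}$ within distance $2^{1-k}$ of $z$, so $\|\psi_z\|_{\Hol^\beta}^2\ge2^{-k\theta}/16$. By \eqref{eq:scales}, all finite sums $\sum\pm\psi_z$ are uniformly bounded in $\Hol^\alpha(X)$, hence in $H$. Averaging over the signs gives $\sum_z\|\psi_z\|_H^2<\infty$, and the condition follows.

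Conversely, let $|f|_k$ be the maximum of $|f(z)-f(z')|$ over $z,z'\in Z_k$ with $d(z,z')\le3\cdot2^{-k}$. John's theorem gives Hilbertian seminorms $q_k$ with $|f|_k\le q_k(f)\le|Z_k|^{1/2}|f|_k$. Let $H$ consist of the continuous $f$ with
\[
\|f\|_H^2:=f(z_0)^2+\sum_k4^{k\beta}q_k(f)^2<\infty.
\]
The condition gives $\Hol^\alpha(X)\subset H$. If $d(x,y)\le2^{-k}$, chaining along nearest points in $Z_k,Z_{k+1},\dots$ gives $|f(x)-f(y)|\le2\sum_{i\ge k}|f|_i\le C_\beta2^{-k\beta}\|f\|_H$. Hence $H$ embeds continuously into $\Hol^\beta(X)$, and it is complete by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
Call a subset of $X$ good if it satisfies i) of Theorem \ref{thm:hol}. Since H\"older functions extend, subsets of good sets are good. For the same reason, if $\Hol^\alpha(X)\subset H$, then the sets $\{x:k_H(x,x)\le i\}$ are good. Conversely, if $X$ is a countable disjoint union of good sets, a weighted Hilbert sum of their RKHSs contains $\Hol^\alpha(X)$. The first assertion now follows from Theorem \ref{thm:hol}. The second follows from \eqref{eq:ent} and from the bound $N(Y,r)=O(r^{-2\alpha})$ for good $Y$, proved in \cite[Sect.~4.2]{SS23}.
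\end{proof}

\subsection{Proofs for Section \ref{sec:lip}}

We will twice use that every measure $\nu$ on $\{1,\dots,m\}^3$ satisfies
\begin{equation}\label{eq:grid}
T(\nu)\le Cm^{3/2}\sqrt{|\nu|}.
\end{equation}
To see this, move the noise successively to the corners of the dyadic cubes of side $2^i$, until it reaches the origin. By the Cauchy--Schwarz inequality, step $i$ has expected cost at most $C2^i(m/2^i)^{3/2}\sqrt{|\nu|}$.

Below, words are finite sequences of letters. The probability $\pi(w)$ of a word is the product of the probabilities of its letters, and $|w|$ is its length.

\subsubsection{Turning a Signed Measure into a Point Mass}

\begin{lemma}\label{lem:convert}
Let $u$ be a signed measure on a finite pointed metric space $M$, and let $\e>0$. There are a finite pointed metric space $M'$, a point $z\in M'$, a number $a>0$, a linear map $v\mapsto v'$ and a positive linear map $\mu\mapsto\mu^\sharp$ such that $\|u'-a\delta_z\|_*\le\e$ and
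\[
\big|\,\E\|G_{\mu^\sharp}+v'\|_*-\E\|G_\mu+v\|_*\big|\le\e\big(\E\|G_\mu+v\|_*+\sqrt{|\mu|}\big)
\]
for all measures $\mu$ and signed measures $v$ on $M$.
\end{lemma}

\begin{proof}
After rescaling $u$ we have $u^\circ=P^{+1}-P^{-1}$ with probability measures $P^{\pm1}$, and we take $a=1$. Put $r:=r(M)$. We will choose a large integer $L$, and then a large integer $B$.

\textbf{Construction.} A letter is a triple $(\sigma,b,x)\in\{\pm1\}\times\{1,\dots,B\}\times M$, with probability $P^\sigma(x)/(2B)$. For every word $w$ with $|w|<L$ take $B$ copies of $M$, scaled by $\rho_w:=2^{-|w|}/L$ and glued at their base points. We denote their points by $(w,b,x)$, and the copy of a signed measure $v$ by $v_{w,b}$. Add two further points: the new base point $o'$, and $z$.

Each word of length at most $L$ has a start $w_-$ and an end $w_+$. The empty word runs from $o'$ to $z$. The word $w(-1,b,x)$ runs from $w_-$ to $(w,b,x)$, and $w(+1,b,x)$ runs from $(w,b,x)$ to $w_+$. For each $w=(\sigma_k,b_k,x_k)_{k\le L}$ of length $L$, join $w_-$ and $w_+$ by an edge of length $2^{-L}\ell_w$, where
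\[
\ell_w:=\|u-\hat u_w\|_*+L^{-1/4}+4r/L,\qquad\hat u_w:=\frac2L\sum_{k=1}^L\sigma_k\delta_{x_k}.
\]
Let $M'$ carry the resulting shortest path metric. Its radius is bounded independently of $B$. With $\kappa_w:=2^{|w|}\pi(w)/B$, and sums over $|w|<L$ and $b\le B$, we put
\[
v':=\sum\kappa_w(v^\circ)_{w,b},\qquad\mu^\sharp:=\sum\kappa_w^2\mu_{w,b},\qquad\text{and note that}\quad\sum\kappa_w\rho_w=1.
\]
Telescoping over the word length gives
\[
\delta_z-\delta_{o'}=u'+\sum_{|w|=L}2^L\pi(w)(\delta_{w_+}-\delta_{w_-}).
\]
Hence $\|u'-\delta_z\|_*\le\sum_{|w|=L}\pi(w)\ell_w$. For a random letter, $2\sigma\delta_x$ has mean $u^\circ$. By the law of large numbers the last sum, which does not depend on $B$, tends to zero as $L\to\infty$.

\textbf{Upper bound.} Let $\xi^{w,b}$ be independent copies of $G_\mu$, and put $\Phi:=\E\|G_\mu+v\|_*$. We can realize $G_{\mu^\sharp}$ as $\sum\kappa_w(\xi^{w,b})_{w,b}$. Then $G_{\mu^\sharp}+v'$ differs from
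\[
Y:=\sum\kappa_w\big((\xi^{w,b}+v)^\circ\big)_{w,b}
\]
by the masses $\kappa_w\sum_b\xi^{w,b}(M)$ at the glued base points. Their expected norm is at most $r(M')2^L\sqrt{|\mu|/B}$, which is at most $\e\sqrt{|\mu|}$ for large $B$. The triangle inequality gives $\E\|Y\|_*\le\Phi$.

\textbf{Lower bound.} Let $f_{w,b}$ be a norming function of $\xi^{w,b}+v$, and let $\bar f$ be their common expectation. Starting from $Z_\emptyset:=0$, define
\[
\theta_w:=1_{\{|Z_w|\le L^{-1/4}\}},\qquad Z_{w(\sigma,b,x)}:=Z_w+\frac{2\sigma}L\theta_w(f_{w,b}-\bar f)(x).
\]
Along every fixed word, $Z$ is a stopped martingale with increments at most $4r/L$. So we always have $|Z_w|\le L^{-1/4}+4r/L$, and Chebyshev's inequality gives $\mathbb P(\theta_w=0)\le16r^2L^{-1/2}$. Put $f^*_{w,b}:=\bar f+\theta_w(f_{w,b}-\bar f)$, and define $F$ recursively by $F(o'):=0$, $F(z):=\ip{\bar f}u$, and
\[
F(w,b,x):=\tfrac12\big(F(w_-)+F(w_+)\big)+\rho_wf^*_{w,b}(x).
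\]
The slopes $V_w:=2^{|w|}(F(w_+)-F(w_-))$ satisfy $V_{w(\sigma,b,x)}=V_w-\frac{2\sigma}Lf^*_{w,b}(x)$. For $|w|=L$ we obtain $V_w=\ip{\bar f}{u-\hat u_w}-Z_w$, and hence $|V_w|\le\ell_w$. Thus $F$ is 1-Lipschitz on every edge and on every copy of $M$, and therefore on $M'$. Finally, $\theta_w$ is independent of $\xi^{w,b}$, and $|\ip{\bar f}v|\le\|v\|_*\le\Phi$. Consequently
\[
\E\|Y\|_*\ge\E\ip FY=\sum\kappa_w\rho_w\,\E\ip{f^*_{w,b}}{\xi^{w,b}+v}\ge(1-32r^2L^{-1/2})\,\Phi.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:graph}
For every $n\ge2$ there are a finite connected bipartite graph $M$ with unit edge lengths and measures $\mu_1,\dots,\mu_n$ on $M$, with sum $\mu$, such that \eqref{eq:blocks} holds with absolute constants and $r(M)\sqrt{|\mu|}\le1$.
\end{lemma}

\begin{proof}
Let $N:=2n^2$ and start with $\{0,\dots,N\}^n\subset\ell_\infty^n$. Let $U$ be uniform on $\{0,\dots,N-1\}^n$ and $v_i:=U*\delta_{e_i}-U$. The coordinate functions show $\|v_i\|_*\ge1$. For a 1-Lipschitz $f$ on $\mathbb Z^n\subset\ell_\infty^n$, put $h(x):=\ip f{U*\delta_x}$. Then $h$ is 1-Lipschitz, and $h(x+e_i)-h(x)$ differs from $\ip f{v_i}$ by at most $2\|x\|_1/N$. Walking from $0$ to $\sigma\in\{\pm1\}^n$ one coordinate at a time gives $\ip f{\sum_i\sigma_iv_i}\le h(\sigma)-h(0)+1\le2$. By convexity, $\|\sum_it_iv_i\|_*\le2\max_i|t_i|$. Hence
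\[
\E\|g_iv_i\|_*\ge\sqrt{2/\pi}\qquad\text{and}\qquad\E\Big\|\sum_ig_iv_i\Big\|_*\le2\sqrt{2\log(2n)}.
\]

We replace the $g_iv_i$ by white noises, one at a time. At step $i$ we have independent summands $G_{\mu_1},\dots,G_{\mu_{i-1}},g_iv_i,\dots,g_nv_n$. Apply Lemma \ref{lem:convert} with $u=v_i$, replace $\mu_l$ by $\mu_l^\sharp$ for $l<i$ and $v_l$ by $v_l'$ for $l>i$, and put $\mu_i:=a^2\delta_z$. Conditioning on $g_i,\dots,g_n$ shows that the expected norm of every subsum changes by an arbitrarily small amount. After $n$ steps we have \eqref{eq:blocks} on a finite metric space.

Now join each pair $x,y$ by a new path with an even number of edges of length $\delta$ and total length in $[d(x,y),d(x,y)+2\delta]$. This gives a bipartite graph, and for small $\delta$ it changes $T$ by a factor of at most two. Next glue $B$ copies of the graph at their base points and put $\mu_i/B^2$ on each copy. This preserves $T(\mu_i)$, $T(\mu)$ and the radius, and divides $|\mu|$ by $B$. Take $B$ large. Finally, multiplying distances by $1/\delta$ and measures by $\delta^2$ changes neither $T$ nor $r(M)\sqrt{|\mu|}$.
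\end{proof}

\subsubsection{Transfer to $\R^4$}

We do not embed these graphs into $\R^4$. Instead we reproduce the function $T$ on other spaces, in three steps, each of which uses one more dimension.

A family of equivalence relations on a finite set $\Omega$ has \emph{rank} $j$ if $\Omega=\Omega_1\times\dots\times\Omega_j$ and each $\Omega_i$ carries a chain of equivalence relations such that every member of the family is a product of relations from these chains. Rank $0$ means that $\Omega$ is a singleton.

A \emph{branched space} of rank $j$ over $\R^d$ is given by a finite set $Y\subset\R^d$ containing $0$ and a family $(\sim_y)_{y\in Y}$ of rank $j$, where $\sim_0$ has only one class. It is obtained from the \emph{sheets} $Y\times\{\omega\}$ by identifying $(y,\omega)$ and $(y,\omega')$ whenever $\omega\sim_y\omega'$. It carries the shortest path metric, so a function is 1-Lipschitz if and only if it is 1-Lipschitz on each sheet. The base point lies over $0$. A branched space of rank $0$ is a finite subset of $\R^d$.

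\begin{definition}
A \emph{model} of rank $j$ over $\R^d$ for a finite pointed metric space $M$ of radius $r>0$ consists of
\begin{itemize}
\item finite sets $Y\subset B(0,r)\subset\R^d$ and $\{0,1\}\subset S\subset[0,1]\cap\mathbb Q$;
\item a family $(\sim_{s,y})_{s\in S,y\in Y}$ of rank $j$ on a set $\Omega$, where $\sim_{0,y}$ and $\sim_{1,y}$ are equality;
\item a probability measure $\pi$ on $Y\times\Omega$, a map $\iota:M\to S\times Y\times\Omega$, and a number $A>0$,
\end{itemize}
subject to two conditions. Let $V$ be the space of functions $\varphi$ on $S\times Y\times\Omega$ such that $\varphi(s,y,\cdot)$ is constant on the classes of $\sim_{s,y}$, interpolated linearly in $s$. Let $[\varphi]_\perp$ be the largest Lipschitz constant of the functions $\varphi(s,\cdot,\omega)$, and $[\varphi]_\parallel:=\|\partial_s\varphi\|_{L_2(ds\otimes\pi)}$. We require:
\begin{enumerate}
\item[(a)] Every 1-Lipschitz $f$ on $M$ with $f(o)=0$ equals $\varphi\circ\iota$ for some $\varphi\in V$ that vanishes for $s\in\{0,1\}$ and has $|\varphi|\le r$, $[\varphi]_\perp\le1$ and $[\varphi]_\parallel\le A$.
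\item[(b)] For every $\varphi\in V$, the Lipschitz constant of $\varphi\circ\iota$ is at most $[\varphi]_\perp+[\varphi]_\parallel/A$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:models}
Let $M$ have at least two points.
\begin{enumerate}
\item If $M$ is a finite connected bipartite graph with unit edge lengths, it has a model of rank $2$ over $\R$.
\item If $M$ is a branched space of rank $j\ge1$ over $\R^d$, it has a model of rank $j-1$ over $\R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{i)} Let $U_0,U_1$ be the two vertex classes, $\Omega:=U_0\times U_1$, and $\mathcal E\subset\Omega$ the set of edges. Put $Y:=\{0,1\}$ and $S:=\{0,s_0,s_1,1\}$, where $s_0:=\frac12$ and $s_1:=\frac12+\delta$ for a rational $\delta\in(0,\frac14]$. For $y\in Y$, let $\sim_{s_y,y}$ identify the pairs with the same $U_y$-coordinate, and let $\iota(u):=(s_y,y,\omega)$ for $u\in U_y$ and some pair $\omega$ containing $u$. All other relations are equality. Let $\pi$ be uniform on $\{0\}\times\mathcal E$, and $A:=3r$.

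For (a), let $\omega=(u_0,u_1)$. Put $\varphi(s_i,y,\omega):=f(u_y)$ if $\omega\in\mathcal E$, and $\varphi(s_i,y,\omega):=f(u_i)$ otherwise. In both cases $\varphi(s_y,y,\omega)=f(u_y)$, so $\varphi\in V$ and $\varphi\circ\iota=f$. Moreover $[\varphi]_\perp\le1$ and $[\varphi]_\parallel^2\le6r^2$. For (b), every edge $\omega$ satisfies
\[
|\varphi(s_0,0,\omega)-\varphi(s_1,1,\omega)|\le\sqrt{\delta|\mathcal E|}\,[\varphi]_\parallel+[\varphi]_\perp,
\]
so it suffices to take $\delta$ small.

\emph{ii)} We keep $Y$, which lies in $B(0,r)$, and lay out $\Omega_1$ along the $s$-axis. Extend the chain on $\Omega_1$ to increasingly fine partitions $\mathcal P_0,\dots,\mathcal P_m$, from one class to singletons, and let $\mathcal P_{\tau(y)}$ be the one used at $y$. Order $\Omega_1$ so that all classes are intervals, and fix a large integer $R$. Place points $s_\omega$, $\omega\in\Omega_1$, in this order, with gap $R^{-i}$ between neighbors that lie in the same class of $\mathcal P_i$ but not of $\mathcal P_{i+1}$. Add an end point at distance $R$ on each side.

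The new index set is $\Omega':=\Omega_2\times\dots\times\Omega_j$. At $(s_\omega,y)$ it carries the remaining factors of $\sim_y$. Put $\pi(y,\omega'):=R^{1/2-\tau(y)}$, and let $\iota$ send a point of $M$ to $(s_\omega,y,\omega')$ for one of its representatives $(y,\omega,\omega')$. Normalizing the interval and $\pi$ only multiplies $[\cdot]_\parallel$ by a constant. So it suffices to check (a) and (b) before normalization, with $A=1$. Below, $K$ denotes constants independent of $R$.

For (a), put $\varphi(s_\omega,y,\omega'):=f(y,\omega,\omega')$. For fixed $y$ and $\omega'$, this function varies only across gaps of length at least $R^{1-\tau(y)}$. Hence $[\varphi]_\parallel^2\le KR^{-1/2}$. For (b), two representatives of the same point over $y$ are separated only by gaps of length at most $R^{-\tau(y)}$. The values of any $\varphi\in V$ at them therefore differ by at most $KR^{-1/4}[\varphi]_\parallel$. On each sheet of $M$, the Lipschitz constant of $\varphi\circ\iota$ is thus at most $[\varphi]_\perp+KR^{-1/4}[\varphi]_\parallel$. Now take $R$ large.
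\end{proof}

The next lemma repeats a model on $L$ scales. Transport costs in the $y$-direction then add up linearly. Those in the $s$-direction add up like independent random variables, which produces the $L_2$-norm in the definition of a model.

\begin{lemma}\label{lem:wires}
Let $M$ have a model of rank $j$ over $\R^d$, where $d=3$ if $j=0$. There are a branched space $M'$ of rank $j$ over $\R^{d+1}$ and a positive linear map $\mu\mapsto\mu^\sharp$ such that, with an absolute constant $C$,
\[
\tfrac3{16}T(\mu)\le T(\mu^\sharp)\le C\big(T(\mu)+r(M)\sqrt{|\mu|}\big),\qquad r(M')\sqrt{|\mu^\sharp|}\le r(M)\sqrt{|\mu|}.
\]
\end{lemma}

\begin{proof}
By rescaling $M$ and $Y$ we may assume $A=1$. Put $r:=r(M)$. Choose $L$ so large that $|\partial_s\varphi|\le\sqrt L$ for all $\varphi\in V$ with $|\varphi|\le r$.

\textbf{Construction.} We choose large integers $n_1,\dots,n_{L+1}$ successively, each a multiple of its predecessor times a common denominator of $S$. Put
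\[
\lambda_k:=n_k^{-5},\qquad\rho_k:=\lambda_k/\sqrt L,\qquad A_k:=\{1,\dots,n_k^4\}^3.
\]
For $a\in A_k$, let $\bar a:=4ra$ if $j=0$, and $\bar a:=4re_1$ if $j\ge1$. We use words of length at most $L$ whose $k$-th letter is a triple $(a,y,\omega)\in A_k\times Y\times\Omega$, with probability $\pi(y,\omega)/|A_k|$. The position of a word is $\pos(w):=\sum_i\rho_i(\bar a_i+y_i)\in\R^d$. The letters after the $k$-th move it by at most
\[
\e_k:=\sum_{i>k}\rho_i\max_{a\in A_i,\,y\in Y}|\bar a+y|=O(1/n_{k+1}).
\]
We may therefore assume that $\e_0\le1$, that $\sum_k2/n_k\le r$, and that all $\e_k/\rho_k$ are as small as needed in terms of the model.

Divide $[0,1]$ into \emph{intervals of level $k$}, of length $\lambda_k$. For such an interval $I$, let $s\mapsto s^I$ be the increasing affine map of $[0,1]$ onto $I$. A \emph{cell} of level $k\le L$ is a triple $c=(I,w,a)$, where $I$ has level $k$, $|w|=k-1$, and $a\in A_k$. The points of $M'$ are the pairs $(t,w)$ with $t\in[0,1]\cap\lambda_{L+1}\mathbb Z$, located over $(t,\pos(w))$. For each cell we put
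\[
\chi_c(s,y,\omega):=(s^I,w(a,y,\omega)),\qquad s\in S,
\]
and identify $\chi_c(s,y,\omega)$ with $\chi_c(s,y,\omega')$ whenever $\omega\sim_{s,y}\omega'$.

This is a branched space of rank $j$ with base point $(0,\emptyset)$ and radius at most 2. Indeed, $\pos(w)$ determines $|w|$ and all $\bar a_i$ and $y_i$. If $j=0$ it determines $w$, and there is one sheet. If $j\ge1$, the sheets are indexed by the sequences $(a_i,\omega_i)_{i\le L}$, and a word lies in the sheets whose index begins with its own pairs $(a_i,\omega_i)$. Each relation compares an initial part of the index by equality, compares the next $\omega_i$ by a relation of the model, and ignores the rest. If we attach the $a_i$ to the first factor of $\Omega$, these relations are products from $j$ lexicographic chains.

For a cell of level $k$ we put $\rho_c:=\rho_k$, $\kappa_c:=\pi(w)/(|A_k|\sqrt L)$ and $\iota_c:=\chi_c\circ\iota$. On each level the numbers $\kappa_c\rho_c$ sum to $1/L$. We define $\mu^\sharp:=\sum_c\kappa_c^2(\iota_c)_*\mu$, and realize
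\[
G_{\mu^\sharp}=\sum_c\kappa_c(\iota_c)_*\xi_c
\]
with independent copies $\xi_c$ of $G_\mu$. The masses $\kappa_c\xi_c(M)$ of the cells with given $(I,w)$ add up to a Gaussian of standard deviation $\sigma_{I,w}\le\pi(w)n_k^{-6}\sqrt{|\mu|}$. Hence
\begin{equation}\label{eq:mass}
2\sqrt{|\mu^\sharp|}\le2\sum_{I,w}\sigma_{I,w}\le\sum_k\frac2{n_k}\sqrt{|\mu|}\le r\sqrt{|\mu|},
\end{equation}
which proves the last assertion.

\textbf{Lower bound.} Let $f_c$ be a norming function of $\xi_c$, and $\varphi_c$ its extension from (a). Define $F(t,\emptyset):=0$ and, for $c=(I,w,a)$ and $s\in[0,1]$,
\[
F(s^I,w(a,y,\omega)):=F(s^I,w)+\theta_c\rho_c\,\varphi_c(s,y,\omega).
\]
Here $F(\cdot,w)$ is affine on $I$, and we put $\theta_c:=1$ if its slope has modulus at most 2, and $\theta_c:=0$ otherwise. Each step changes the slope by $\theta_cL^{-1/2}\partial_s\varphi_c$, so all slopes have modulus at most 3. This change has mean zero on $I$. By orthogonality and $[\varphi_c]_\parallel\le1$,
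\[
\sum_{|w|=k}\pi(w)\int_0^1|\partial_tF(t,w)|^2dt\le k/L\le1.
\]
Chebyshev's inequality now gives $\sum_c\kappa_c\rho_c\theta_c\ge3/4$.

Next, fix $t$ and two distinct words in a common sheet. Let $k$ be the first index at which they differ or one of them has no letter. Let $\Delta$ be the distance between the $k$-th terms of their positions, where a missing term counts as zero. The $k$-th terms of $F$ differ by at most $\Delta$. Within one cell this follows from $[\varphi_c]_\perp\le1$, and otherwise from $|\varphi_c|\le r$ and $\Delta\ge2r\rho_k$. Later terms change each position and each value by at most $\e_k$, and we may assume $\e_k\le\Delta/10$. So $F(t,\cdot)$ is 2-Lipschitz on each sheet. As $F$ respects the identifications, it is 4-Lipschitz on $M'$.

Finally, $F\circ\iota_c-\theta_c\rho_cf_c$ and $\theta_c$ depend only on cells of lower level, so they are independent of $\xi_c$. Therefore
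\[
4T(\mu^\sharp)\ge\E\ip F{G_{\mu^\sharp}}=\sum_c\kappa_c\rho_c\,\E\theta_c\cdot T(\mu)\ge\tfrac34T(\mu).
\]

\textbf{Upper bound.} Write $\xi_c=\xi_c^\circ+\xi_c(M)\delta_o$, and consider the second terms first. For fixed $(I,w)$, we move them to $(s_o^I,w)$, where $s_o$ is the first coordinate of $\iota(o)$. If $j\ge1$, each travels at most $5r\rho_k$. If $j=0$, they form a cubic grid of spacing $4r\rho_k$ next to this point, and we use \eqref{eq:grid}. In both cases the expected cost is at most $Cr\sqrt{|\mu|}\sum_a\kappa_c\rho_c$, and these bounds sum to $Cr\sqrt{|\mu|}$. By \eqref{eq:mass}, moving the collected masses to the base point costs at most $r\sqrt{|\mu|}$ in expectation.

It remains to treat the $\xi_c^\circ$. Let $v$ be a signed measure on $M$ of mass zero. By (b) and the Hahn--Banach theorem, there is a function $J_v(s,y,\omega)$, constant in $s$ between consecutive points of $S$, such that $\|J_v\|_{L_2(ds\otimes\pi)}\le\|v\|_*$ and
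\[
\Big|\ip{\varphi\circ\iota}v-\int J_v\,\partial_s\varphi\,ds\,d\pi\Big|\le\|v\|_*[\varphi]_\perp,\qquad\varphi\in V.
\]
We take the $J_v$ of least norm, which is odd and measurable in $v$, and write $J_c:=J_{\xi_c^\circ}$.

Let $F$ be any 1-Lipschitz function on $M'$, interpolated linearly in $t$. We apply the last inequality to $\varphi=F\circ\chi_c$, for which $[\varphi]_\perp\le\rho_c$. In the integral we replace each word $w(a,y,\omega)$ by the $\pi$-average over its extensions to length $L$. This changes the values of $F$ by at most $\e_k$. Since $\e_k/\rho_k$ is small compared with the gaps of $S$, it changes the integral by at most $\rho_c\|\xi_c\|_*$. Summing over all cells gives
\[
\sum_c\kappa_c\ip{F\circ\iota_c}{\xi_c^\circ}\le2\sum_c\kappa_c\rho_c\|\xi_c\|_*+\sum_{|w|=L}\pi(w)\int_0^1\mathcal J(t,w)\,\partial_tF(t,w)\,dt.
\]
Here
\[
\mathcal J(t,w):=\frac1{\sqrt L}\sum_{k=1}^LJ_{c_k}(s_k,y_k,\omega_k),
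\]
where $c_k$ is the cell of level $k$ determined by $t$ and $w$, and $s_k$ is the relative position of $t$ in its interval. We bound $|\partial_tF|$ by 1, after which the right side does not depend on $F$. For fixed $(t,w)$ the $L$ summands of $\mathcal J$ are independent and symmetric. Hence
\[
\sum_{|w|=L}\pi(w)\int_0^1\E\,\mathcal J(t,w)^2dt\le\E\|G_\mu\|_*^2\le C\,T(\mu)^2,
\]
and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:blocks}]
Start from Lemma \ref{lem:graph} and apply Lemmas \ref{lem:models} and \ref{lem:wires} three times. We obtain in turn branched spaces of rank 2 over $\R^2$, of rank 1 over $\R^3$, and of rank 0 over $\R^4$. Each step preserves $r(M)\sqrt{|\mu|}\le1$, and preserves \eqref{eq:blocks} up to absolute factors. Finally, multiply distances by $\sqrt{|\mu|}$ and divide the measures by $|\mu|$.
\end{proof}

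\subsubsection{From One Distribution to All Distributions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Blocks of small radius.} Take $\mu_1,\dots,\mu_n$ and $\mu$ from Proposition \ref{prop:blocks}, and an integer $m$. Let $p^{(i)}$ be the image of $\mu_i$ under $x\mapsto m^{-3/2}(4a+x)$, averaged over $a\in\{1,\dots,m\}^3\times\{0\}$. Put $p:=\sum_ip^{(i)}$ and $N:=\supp p$, so that $r(N)=O(m^{-1/2})$. Norming functions on the $m^3$ clusters combine to a 1-Lipschitz function on $N\cup\{0\}$, whence $T(p^{(i)})\ge c$. If a measure $\nu$ on $N$ corresponds to the measures $\nu_a$ on $\supp\mu$, then \eqref{eq:grid} gives
\[
T(\nu)\le m^{-3/2}\sum_aT(\nu_a)+C\sqrt{|\nu|}.
\]
It follows that $T(p)\le C\sqrt{\log n}$. Since $T(\nu_a)\le(\#\supp\mu)^{1/2}\sqrt{|\nu_a|}$, it also follows that $T(\nu)\le K_n\sqrt{|\nu|}$, with $K_n$ independent of $m$. If we use the same Gaussians for $G_\nu$ and $G_p$, their difference is a white noise with intensity $(\sqrt\nu-\sqrt p)^2$. Hence
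\begin{equation}\label{eq:hell}
T(\nu)\le C\sqrt{\log n}+K_n\|\sqrt\nu-\sqrt p\|_{\ell_2(N)}.
\end{equation}

\textbf{The set $X$.} Split the indices $k\ge1$ into consecutive groups, the $l$-th of size $L_l\ge K_{4^l}^2$. On this group put $n_k:=4^l$ and $\lambda_k:=2^{-l}/L_l$. Then $\sum_k\lambda_k=1$ and
\begin{equation}\label{eq:sums}
\sum_k\lambda_k\sqrt{\log n_k}<\infty,\qquad\sum_k\lambda_k^2K_{n_k}^2<\infty,\qquad\sum_k\lambda_k\sqrt{n_k}=\infty.
\end{equation}
Let $(N_k,p_k)$ be the block with parameters $n_k$ and $m_k$. For finite or infinite words $w$ with letters $w_k\in N_k$, we put
\[
x(w):=\sum_k\lambda_k\sqrt{\pi(w_1\cdots w_{k-1})}\;w_k,
\]
where the $k$-th letter has distribution $p_k$. Let $X$ be the set of all $x(w)$ with $w$ infinite. We choose the $m_k$ successively so large that $r(N_k)\le1$, and that $\sum_{i>k}\lambda_ir(N_i)$ is at most one tenth of the least distance within any of the sets $\lambda_k\sqrt{\pi(w)}N_k$, $|w|=k-1$.

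Then $X$ is homeomorphic to $\prod_kN_k$, and we write $[w]\subset X$ for the cylinder of a finite word. Moreover, suppose that for every $k$ and every $w$ of length $k-1$ we are given a 1-Lipschitz $f_w$ on $N_k\cup\{0\}$ with $f_w(0)=0$. Then
\begin{equation}\label{eq:F}
F(x(w)):=\sum_k\lambda_k\sqrt{\pi(w_1\cdots w_{k-1})}\,f_{w_1\cdots w_{k-1}}(w_k)
\end{equation}
satisfies $\|F\|_{\Lip(X)}\le2$, as one sees by considering the first letter in which two words differ.

\emph{i)} Let $\nu$ be a finitely supported probability measure on $X$. For $|w|=k-1$ with $\nu([w])>0$, let $\nu_w$ be the conditional distribution of the next letter, and $h_w:=\|\sqrt{\nu_w}-\sqrt{p_k}\|_{\ell_2}$. We move $G_\nu$ to the origin along the tree of the points $x(w)$. With $\beta_w:=\sqrt{\pi(w)\nu([w])}$, \eqref{eq:hell} gives
\[
T(\nu)\le\sum_k\lambda_k\sum_{|w|=k-1}\beta_wT(\nu_w)\le\sum_k\lambda_k\sum_{|w|=k-1}\beta_w\big(C\sqrt{\log n_k}+K_{n_k}h_w\big).
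\]
The affinities $B_k:=\sum_{|w|=k}\beta_w$ lie in $[0,1]$ and satisfy $\sum_{|w|=k-1}\beta_wh_w^2=2(B_{k-1}-B_k)$. These differences telescope. By the Cauchy--Schwarz inequality and \eqref{eq:sums},
\begin{equation}\label{eq:unif}
T(\nu)\le C\sum_k\lambda_k\sqrt{\log n_k}+\Big(2\sum_k\lambda_k^2K_{n_k}^2\Big)^{1/2}=:C_0<\infty.
\end{equation}
For any Borel probability measure $P$ on $X$, Gaussian symmetrization now yields
\[
\E\,W_1(P_n,P)\le\sqrt{2\pi/n}\;\E\,T(P_n)\le C_0\sqrt{2\pi/n}.
\]

\emph{ii)} Let $f_1,\dots,f_n\in\Lip(X)$ and let $\e_i$ be independent signs. The process $\sum_i\e_if_i(x)$ has subgaussian increments for the metric $(\sum_i\|f_i\|_{\Lip}^2)^{1/2}|x-y|$. Since $X\subset\R^4$ is bounded, Dudley's entropy bound gives type 2. For cotype 2, choose $x_i$ such that $a_i:=f_i(x_i)$ has modulus $\|f_i\|_\infty$. Then
\[
\sum_ia_i^2=\E\Big\langle\sum_i\e_if_i,\sum_i\e_ia_i\delta_{x_i}\Big\rangle.
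\]
By \eqref{eq:unif}, the expected norm of the second sum in $\Lip(X)'$ is at most $C(\sum_ia_i^2)^{1/2}$. The inequalities of Cauchy--Schwarz and Kahane give $(\sum_ia_i^2)^{1/2}\le C\,\E\|\sum_i\e_if_i\|_{\Lip}$.

\emph{iii)} Suppose that $\Lip(X)\subset H$, and scale $H$ so that the inclusion has norm at most 1. By Baire's theorem there are a number $R$ and a finite word $u$ such that the points with $k_H(x,x)\le R^2$ are dense in $[u]$. From now on all words extend $u$. Fix $K>|u|$, and choose such a point $x_w\in[w]$ for each $w$ of length $K$. For $h:X\to\R$ and $|w|\le K$, let $\bar h(w)$ be the $\pi$-average of $h(x_{w'})$ over the extensions $w'$ of $w$ of length $K$.

For $|w|=k-1<K$, let $\eta_w$ be $\sqrt{n_k}$ times a white noise with intensity $p_k^{(i)}$, where $i$ is drawn uniformly from $\{1,\dots,n_k\}$. We take these random signed measures independent. They are centered and satisfy
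\[
\E\ip h{\eta_w}^2=\int h^2dp_k\qquad\text{and}\qquad\E\|\eta_w\|_*\ge c\sqrt{n_k}.
\]
Consider the random linear functional
\[
Z(h):=\sum_{|w|<K}\sqrt{\pi(w)}\,\ip{\bar h(w\,\cdot)-\bar h(w)}{\eta_w}.
\]
By independence and the orthogonality of martingale differences,
\[
\E Z(h)^2=\sum_{|w|<K}\pi(w)\Var_{p_{|w|+1}}\bar h(w\,\cdot)\le\sum_{|w|=K}\pi(w)h(x_w)^2.
\]
Summing over an orthonormal basis of $H$ gives $\E\|Z\|_{H'}^2\le R^2$.

Now let $F$ be given by \eqref{eq:F}, where $f_w$ is a norming function of $\eta_w$ for the words above, and $f_w:=0$ for all others. The $w$-th term of $Z$ has mean zero on every part of $F$ that is independent of $\eta_w$. Since $|f_w|\le1$ and $\E|\eta_w(N_k)|\le1$, we obtain
\[
2R\ge\E Z(F)=\sum_{k=|u|+1}^K\lambda_k\sum_{|w|=k-1}\pi(w)\,\E\Big\langle f_w-\int f_w\,dp_k,\;\eta_w\Big\rangle\ge\pi(u)\sum_{k=|u|+1}^K\lambda_k(c\sqrt{n_k}-1).
\]
By \eqref{eq:sums} the right side tends to infinity with $K$, which is a contradiction.
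\end{proof}

\end{document}
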